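\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.10in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the Hausdorff bound for singular sets]
{A Short Proof of the Sharp Hausdorff Bound for the Singular Set of Convex $k$-Hessian Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

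\begin{abstract}
Let $u$ be a convex viscosity solution of $\sigma_k(D^2u)=1$ in a convex domain of $\R^n$, where $2\le k\le n$. X.~Hu proved that $u$ is smooth outside a closed $\cH^{n-1}$-null set. We give a short proof that uses no John ellipsoids, no estimates for sections, and no section-covering theorem. Finitely many supporting planes divide a neighborhood of the singular set into convex cells. Integration along lines shows that the $k$th largest eigenvalue of $D^2u$ is small on a fixed fraction of each cell, while the equation makes its reciprocal integrable. The argument gives more than the original theorem: the singular set has locally zero $(n-1)$-dimensional Minkowski content.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(A)\le\dots\le\lambda_n(A)$ be the eigenvalues of a real symmetric $n\times n$ matrix $A$, and let $\sigma_k(A)$ be their $k$th elementary symmetric function. Throughout the paper $2\le k\le n$, the set $\Omega\subset\R^n$ is open and convex, and $u:\Omega\to\R$ is convex. We consider viscosity solutions of
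\begin{equation}\label{eq:main}
\sigma_k(D^2u)=1\qquad\text{in }\Omega .
\end{equation}
The singular set $\Sing(u)$ consists of the points of $\Omega$ having no neighborhood in which $u$ is $C^2$.

This set is empty when $k=2$ \cite{Mooney2021}, but the examples of Pogorelov and Urbas show that it can be nonempty for every $k\ge3$; see \cite{Urbas1990}. For $k=n$, the Monge--Amp\`ere case, Mooney \cite{Mooney2015} showed that it is $\cH^{n-1}$-null and that its dimension can be arbitrarily close to $n-1$. Hu \cite[Theorem~1.1]{Hu2026} recently extended the upper bound to every $k$.

\begin{theorem}[Hu's partial regularity theorem]\label{thm:main}
If $u$ is a convex viscosity solution of \eqref{eq:main}, then $u$ is smooth in $\Omega\setminus\Sing(u)$ and
\[
\cH^{n-1}\bigl(\Sing(u)\bigr)=0 .
\]
\end{theorem}

Our aim is a simpler proof of this theorem. The proof also bounds the volume of the neighborhoods
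\[
N_r(E):=\{x\in\R^n:\dist(x,E)<r\}
\]
of the singular set, a question left open in \cite[Section~10.2]{Hu2026}.

\begin{theorem}[Vanishing Minkowski content]\label{thm:minkowski}
Let $u$ be a convex viscosity solution of \eqref{eq:main} that is $L$-Lipschitz on $B_{2R}(x_0)\Subset\Omega$, and put $\Sigma:=\Sing(u)\cap B_R(x_0)$. Then
\[
|N_r(\Sigma)|\le C(n,k)\,L^kR^{n-k-1}\,r\quad(0<r\le R),
\qquad\text{and}\qquad
\lim_{r\downarrow0}\frac{|N_r(\Sigma)|}{r}=0 .
\]
\end{theorem}

\subsection{Supporting contact sets}

An affine function $\ell$ \emph{supports} $u$ at $x$ if $\ell\le u$ in $\Omega$ and $\ell(x)=u(x)$. Its \emph{contact set} $\{u=\ell\}$ is convex. An \emph{$m$-disk} is a closed Euclidean ball in an affine $m$-plane. As in \cite{Hu2026}, the critical dimension for contact sets is
\[
q:=n-k+1 .
\]
Note that $\lambda_q$ is the $k$th largest eigenvalue.

Let $\cF_m(u)$ be the union of all contact sets of dimension at least $m$. To estimate it we need only the viscosity inequality
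\begin{equation}\label{eq:sub}
\sigma_k(D^2u)\ge1\qquad\text{in }\Omega .
\end{equation}
Any other positive lower bound reduces to this one on multiplying $u$ by a constant.

\begin{theorem}[Size of the contact strata]\label{thm:strata}
If $u$ is convex and satisfies \eqref{eq:sub}, then
\[
\cH^{2n-m-k}\bigl(\cF_m(u)\bigr)=0\qquad(q\le m\le n).
\]
\end{theorem}

This contains \cite[Theorem~1.3]{Hu2026}, which concerns the points at which \emph{every} supporting function has a contact set of dimension at least $m$. Here one such function is enough.

Singular points are tied to contact sets by the following uniform version of \cite[Theorem~1.4]{Hu2026}.

\begin{theorem}[Singular points have wide contact sets]\label{thm:wide}
Let $u$ be a convex viscosity solution of \eqref{eq:main}, let $B_R(x)\Subset\Omega$, and let $\ell$ support $u$ at $x$. Then either $u$ is smooth near $x$, or $\{u=\ell\}\cap\ol B_R(x)$ contains a $q$-disk of radius $c_0R$, where $c_0=c_0(n,k)>0$.
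\end{theorem}

\subsection{Main mechanism}

Given Theorem~\ref{thm:wide}, the volume of $N_r(\Sigma)$ is estimated in three steps.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The equation gives $1/\lambda_q(D^2u)\le C\det(I+D^2u)$, and the right side is locally integrable for every convex function. Hence $|\{\lambda_q(D^2u)\le\tau\}|=o(\tau)$ locally.

\item If $u$ is within $h$ of an affine function on a convex set containing a $q$-disk of fixed size, then $\lambda_q(D^2u)\le Ch$ on a fixed fraction of that set.

\item Take supporting functions $\ell_1,\dots,\ell_M$ at the points of an $r$-net of $\Sigma$. The cells
\[
\bigl\{\ell_i=\max\nolimits_j\ell_j\bigr\}\cap\{u\le\ell_i+Cr\}
\]
are convex, do not overlap, and cover $N_r(\Sigma)$. Since every $\ell_j$ lies below $u$, the $i$th cell contains the \emph{whole} contact set of $\ell_i$. So (ii) applies in each cell.
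\end{enumerate}
Summing over the cells gives $|N_r(\Sigma)|\le C\,|\{\lambda_q(D^2u)\le Cr\}|=o(r)$.

\subsection{Relation to earlier proofs}

The measure estimate in \cite{Hu2026} first bounds the John axes of sublevel sets and the volume of sections of $u+\frac12|x|^2$. It then applies Mooney's section-covering theorem \cite[Theorem~3.1]{Mooney2015}. The proof of that theorem, extended in \cite[Appendix~A]{Hu2026}, involves a compactness argument with tilted supporting planes, Alexandrov's estimate on slices, a lifting of Monge--Amp\`ere mass, and a Vitali covering. Steps (i)--(iii) replace this entire chain. As far as we know, the resulting proof is new even for $k=n$.

Several ingredients are borrowed. The regularity argument in Section~\ref{sec:regularity}, which feeds a quadratic saddle into the Chou--Wang estimate, is due to Mooney \cite{Mooney2021} for $k=2$ and to Hu \cite[Section~3]{Hu2026} in general. We prove it again, adding only the observation that it applies to contact sets that are merely close to an $(n-k)$-plane. The finite Monge--Amp\`ere mass of $u+\frac12|x|^2$, which underlies (i), is also the controlling quantity in \cite{Mooney2015}. Integrating a second derivative along a nearly flat direction, as in (ii), is a classical way to prove strict convexity for the planar Monge--Amp\`ere equation; see the survey \cite{TW2008}. The regions $\{\ell_i=\max_j\ell_j\}$ are the usual power, or Laguerre, cells \cite{Aurenhammer1987}. The new point is to use these cells to give the contact sets nonoverlapping convex neighborhoods. This makes it unnecessary to compare the directions of different contact sets.

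\subsection{Organization}

Section~\ref{sec:prelim} lists the classical results that we quote. Theorem~\ref{thm:wide} is proved in Section~\ref{sec:regularity}. Step (i) occupies Section~\ref{sec:eigenvalue}, and steps (ii) and (iii) occupy Section~\ref{sec:cells}. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main}--\ref{thm:strata}. Section~\ref{sec:consequences} contains two corollaries and a comment on sharpness.

\section{Preliminaries and external estimates}\label{sec:prelim}

\subsection{Viscosity convention}

Let $\Gamma_k$ be the open cone of symmetric matrices on which $\sigma_1,\dots,\sigma_k$ are all positive. We call a $C^2$ function \emph{admissible} if its Hessian takes values in $\Gamma_k$. Inequality \eqref{eq:sub} means that $\sigma_k(D^2\phi(x))\ge1$ whenever $\phi$ is admissible near $x$ and $u-\phi$ has a local maximum at $x$. Equation \eqref{eq:main} requires in addition that $\sigma_k(D^2\phi(x))\le1$ at local minima of $u-\phi$.

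\subsection{Second derivatives of convex functions}

We use Alexandrov's theorem in the following form \cite[Sections~6.3--6.4]{EG2015}. A convex function $u$ has a second-order Taylor expansion at almost every point. Its Hessian $D^2u\ge0$ in this sense is the density of the absolutely continuous part of the distributional Hessian. In particular, the standard mollifications $u_\eps$ satisfy $D^2u_\eps\to D^2u$ almost everywhere. Below, $D^2u$ always denotes this pointwise Hessian.

If $u$ satisfies \eqref{eq:sub}, then
\begin{equation}\label{eq:pointwise}
\sigma_k(D^2u(x))\ge1\quad\text{at every point $x$ where $u$ has a second-order expansion.}
\end{equation}
Indeed, the Taylor polynomial at $x$ plus $\eps|\cdot-x|^2$ is admissible and touches $u$ from above, and we may let $\eps\downarrow0$.

\subsection{Estimates for smooth solutions}

The following four results are used only in Lemma~\ref{lem:barrier}, and all four are also used in \cite{Hu2026}. A \emph{smooth solution} is an admissible $C^\infty$ function $v$ with $\sigma_k(D^2v)=1$.

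\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item\label{E:dirichlet} \emph{Dirichlet problem} \cite{CNS1985}. Every $g\in C^\infty(\partial B_R)$ is the boundary value of a smooth solution $v\in C^\infty(\ol B_R)$.

\item\label{E:gradient} \emph{Gradient estimate} \cite{Trudinger1997}. For a smooth solution $v$ in $B_R$, the quantity $\sup_{B_{R/2}}|Dv|$ is bounded in terms of $n$, $k$, $R$, and a bound for $\sup_{B_R}|v|$.

\item\label{E:CW} \emph{Chou--Wang estimate} \cite[Theorem~4.1]{CW2001}. Let $G$ be a bounded domain. Let $v$ be a smooth solution and $w$ a smooth admissible function, both defined near $\ol G$, with $w>v$ in $G$ and $w=v$ on $\partial G$. Then $(w-v)^4|D^2v|\le C$ in $G$, where $C$ depends only on $n$, $k$, and a bound for $\sup_G(|Dv|+|Dw|)$.

\item\label{E:EK} \emph{Evans--Krylov and Schauder estimates} \cite{CC1995}. If $v$ is a smooth solution in $B_R$ with $|D^2v|\le K$, then $\sup_{B_{R/2}}|D^jv|\le C(n,k,j,R,K)$ for all $j\ge3$.
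\end{enumerate}
In \ref{E:EK} the uniformly elliptic theory applies because $\sigma_k^{1/k}$ is concave and elliptic on $\Gamma_k$, and $\{A\in\Gamma_k:\sigma_k(A)=1,\ |A|\le K\}$ is a compact subset of $\Gamma_k$ by Maclaurin's inequalities. All four statements are collected in \cite[Section~2]{Mooney2025}.

\section{Thin contact sets imply regularity}\label{sec:regularity}

An orthogonal projection $\Pi$ of rank $k$ has $\sigma_j(\Pi)=\binom kj>0$ for $j\le k$, so it lies in the open cone $\Gamma_k$. Fix $\theta=\theta(n,k)\in(0,1)$ such that $\Pi-2\theta^2I\in\Gamma_k$.

\begin{lemma}[Saddle barrier]\label{lem:barrier}
Let $u\ge0$ be a convex viscosity solution of \eqref{eq:main} with $u(0)=0$ and $B_R\Subset\Omega$. Suppose that there is a linear subspace $Z$ with $\dim Z\le n-k$ such that
\[
u>0\quad\text{on }\{x\in\partial B_R:\dist(x,Z)\ge\theta R\}.
\]
Then $u$ is smooth near $0$.
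\end{lemma}

\begin{proof}
Enlarging $Z$ preserves the hypothesis, so assume $\dim Z=n-k$. By the choice of $\theta$, the quadratic polynomial
\[
Q(x):=\dist(x,Z)^2+\theta^2\bigl(R^2-2|x|^2\bigr)
\]
is admissible. The hypothesis says that $u>0$ on the compact set $\{Q\ge0\}\cap\partial B_R$. Hence, for small $\delta>0$, the function $w:=\delta Q$ satisfies
\begin{equation}\label{eq:gap}
w<u\quad\text{on }\partial B_R,\qquad w(0)>u(0).
\end{equation}

By \ref{E:dirichlet} there are smooth solutions $u_j$ on $\ol B_R$ that converge to $u$ uniformly on $\partial B_R$. For $0<\eps<1$, the viscosity inequalities forbid an interior maximum of $u-(1-\eps)u_j$ and an interior minimum of $u-(1+\eps)u_j$. Letting $\eps\downarrow0$, we get $\sup_{B_R}|u-u_j|\le\sup_{\partial B_R}|u-u_j|\to0$.

By \eqref{eq:gap} there are therefore $0<R_1<R_2<R$ and $\eta>0$ such that, for all large $j$,
\[
w-u_j\ge\eta\quad\text{in }B_{R_1},
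\qquad
w<u_j\quad\text{in }\ol B_R\setminus B_{R_2}.
\]
Let $G_j\subset B_{R_2}$ be the component of $\{w>u_j\}$ containing $B_{R_1}$. By \ref{E:gradient}, the gradients $Du_j$ are bounded on $B_{R_2}$ uniformly in $j$. Applying \ref{E:CW} in $G_j$ gives $|D^2u_j|\le C\eta^{-4}$ in $B_{R_1}$, with $C$ independent of $j$. By \ref{E:EK}, the limit $u$ is smooth in $B_{R_1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
We may assume $x=0$ and $\ell=0$. Suppose that $u$ is not smooth near $0$. Since $q-1=n-k$, Lemma~\ref{lem:barrier} lets us choose $y_1,\dots,y_q\in\partial B_R$ successively so that
\[
u(y_i)=0,\qquad \dist\bigl(y_i,\operatorname{span}\{y_1,\dots,y_{i-1}\}\bigr)\ge\theta R .
\]
By convexity, $u$ vanishes on the simplex with vertices $0,y_1,\dots,y_q$. This simplex has $q$-volume at least $(\theta R)^q/q!$, and each of its $q+1$ facets has area at most $(2R)^{q-1}/(q-1)!$. Its inradius is $q$ times its volume divided by the total area of its facets, and so is at least $2^{1-q}\theta^qR/(q+1)$.
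\end{proof}

\section{Positive \texorpdfstring{$k$}{k}-Hessian density and small eigenvalues}\label{sec:eigenvalue}

For Theorems~\ref{thm:main} and~\ref{thm:minkowski}, only the case $m=q$, $s=1$ of this section and the next is needed.

\begin{lemma}[Small eigenvalues are rare]\label{lem:rare}
Let $u$ be convex and satisfy \eqref{eq:sub}. Let $B\Subset\Omega$ be a ball of radius $R$ on which $u$ is $L$-Lipschitz, with $L>0$. Let $q\le m\le n$ and $s:=m-q+1$. Then the quantity
\[
\tau^{-s}\,\bigl|\{x\in B:\lambda_m(D^2u)\le\tau\}\bigr|
\]
is at most $C(n)L^{n-m}R^m$ for all $\tau>0$, and it tends to $0$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
Put $t:=L/R$ and write $\lambda_i=\lambda_i(D^2u)\ge0$. The largest term of $\sigma_k$ is $\lambda_q\cdots\lambda_n$, so \eqref{eq:pointwise} gives, almost everywhere,
\[
1\le\binom nk\lambda_m^s\,\lambda_{m+1}\cdots\lambda_n
\le\binom nk\lambda_m^s\,t^{-m}\det(tI+D^2u).
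\]
On any smaller concentric ball and for small $\eps$, the map $x\mapsto tx+Du_\eps(x)$ is the gradient of a smooth uniformly convex function. It is therefore injective, and its image lies in a ball of radius $tR+L=2L$. The change of variables formula and Fatou's lemma give $\int_B\det(tI+D^2u)\le|B_{2L}|$. Thus $\lambda_m>0$ almost everywhere and
\[
\int_B\lambda_m^{-s}\le C(n)L^{n-m}R^m .
\]
The quantity in the statement is at most $\int_{B\cap\{\lambda_m\le\tau\}}\lambda_m^{-s}$. This proves the bound, and the limit follows by dominated convergence.
\end{proof}

\section{Volume bounds near flat supporting contacts}\label{sec:cells}

This section holds for all convex functions and makes no use of the equation.

\begin{lemma}[One cell]\label{lem:cell}
Let $1\le m\le n$ and $h,\rho>0$. Let $P\subset\Omega$ be a compact convex set containing an $m$-disk of radius $\rho$. If $f$ is convex in $\Omega$ and $0\le f\le h$ on $P$, then
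\[
|P|\le2^{n+1}\,\bigl|\{x\in P:\lambda_m(D^2f)\le2^{n+3}mh\rho^{-2}\}\bigr| .
\]
\end{lemma}

\begin{proof}
Put the origin at the center of the disk, let $e_1,\dots,e_m$ be an orthonormal basis of its plane, and set $P':=\frac12P\subset P$. Since $\pm\rho e_i\in P$, convexity gives $P'\pm\frac\rho2e_i\subset P$.

Consider a line parallel to $e_i$ that meets $P'$, parametrized by arclength, and let $g$ be the restriction of $f$ to it. The line meets $P'$ in an interval $[a,b]$, and it meets $P$ in an interval $J\supset[a-\frac\rho2,b+\frac\rho2]$. Since $g$ is convex, $0\le g\le h$ on $J$, and $|J|\ge\rho$, the pointwise second derivative of $g$ satisfies
\[
\int_a^bg''\le g'_+(b)-g'_-(a)
\le\frac{g(b+\frac\rho2)-g(b)}{\rho/2}+\frac{g(a-\frac\rho2)-g(a)}{\rho/2}
\le\frac{4h}{\rho}\le\frac{4h}{\rho^2}\,|J| .
\]
Integrating over all such lines gives $\int_{P'}\ip{D^2f\,e_i}{e_i}\le4h\rho^{-2}|P|$.

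For $A\ge0$, the min--max principle bounds $\lambda_m(A)$ by the largest eigenvalue of the compression of $A$ to $\operatorname{span}\{e_1,\dots,e_m\}$, and hence by its trace $\sum_{i\le m}\ip{Ae_i}{e_i}$. Therefore
\[
\int_{P'}\lambda_m(D^2f)\le4mh\rho^{-2}|P| .
\]
By Chebyshev's inequality, the part of $P'$ where $\lambda_m(D^2f)>2^{n+3}mh\rho^{-2}$ has measure at most $2^{-n-1}|P|$. Since $|P'|=2^{-n}|P|$, the remaining part has measure at least $2^{-n-1}|P|$.
\end{proof}

For an open ball $B\Subset\Omega$, let $E_{m,\rho}(B)$ be the set of points of $B$ at which $u$ has some supporting function $\ell$ such that $\{u=\ell\}\cap\ol B$ contains an $m$-disk of radius $\rho$.

\begin{proposition}[Summing over cells]\label{prop:cells}
Let $u$ be convex in $\Omega$ and $L$-Lipschitz on $B$, with $L>0$, and let $E\subset E_{m,\rho}(B)$. Then, for every $r>0$,
\begin{equation}\label{eq:cells}
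|N_r(E)\cap B|\le2^{n+1}\,\bigl|\{x\in B:\lambda_m(D^2u)\le2^{n+5}mL\rho^{-2}r\}\bigr| .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $E$ is nonempty. Cover it by finitely many balls of radius $r$ with centers in $E$. At each center choose a supporting function as in the definition of $E_{m,\rho}(B)$, and let $\ell_1,\dots,\ell_M$ be the distinct functions obtained. They support $u$ at interior points of $B$, so $|D\ell_i|\le L$. Put $h:=4Lr$ and
\[
P_i:=\bigl\{x\in\ol B:\ \ell_i(x)\ge\ell_j(x)\text{ for all }j,\quad u(x)\le\ell_i(x)+h\bigr\}.
\]
These sets are compact and convex, and they have three further properties.

\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item \emph{They overlap only in null sets.} For $i\ne j$, the set $P_i\cap P_j$ lies in $\{\ell_i=\ell_j\}$, which is a hyperplane or is empty.

\item \emph{They cover $N_r(E)\cap B$.} A point $x$ of this set is within $2r$ of one of the centers. The corresponding function $u-\ell_j$ vanishes at that center and is $2L$-Lipschitz on $B$, so $u(x)\le\ell_j(x)+h$. Hence $x\in P_i$ for any $i$ that maximizes $\ell_i(x)$.

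\item \emph{Each contains an $m$-disk of radius $\rho$.} At a point of $\{u=\ell_i\}\cap\ol B$ we have $\ell_i=u\ge\ell_j$ for all $j$. Hence $\{u=\ell_i\}\cap\ol B\subset P_i$.
\end{enumerate}

By (c), Lemma~\ref{lem:cell} applies to $f=u-\ell_i$ on $P_i$. With $\tau:=2^{n+3}mh\rho^{-2}$, properties (b) and (a) then give
\[
|N_r(E)\cap B|\le\sum_i|P_i|
\le2^{n+1}\sum_i\bigl|P_i\cap\{\lambda_m(D^2u)\le\tau\}\bigr|
\le2^{n+1}\bigl|B\cap\{\lambda_m(D^2u)\le\tau\}\bigr| .\qedhere
\]
\end{proof}

\section{Proof of the main theorem and stratification}\label{sec:proofs}

For a bounded set $E\subset\R^n$ and $0<s\le n$, we have the elementary implication
\begin{equation}\label{eq:packing}
|N_r(E)|=o(r^s)\ \text{ as }r\downarrow0\qquad\Longrightarrow\qquad\cH^{n-s}(E)=0 .
\end{equation}
Indeed, a maximal family of disjoint open balls of radius $r$ centered in $E$ has at most $|N_r(E)|/|B_r|=o(r^{s-n})$ members, and the concentric balls of radius $2r$ cover $E$.

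\begin{proof}[Proof of Theorem~\ref{thm:minkowski}]
Let $B:=B_{2R}(x_0)$. Theorem~\ref{thm:wide} gives $\Sigma\subset E_{q,c_0R}(B)$, and $N_r(\Sigma)\subset B$ for $r\le R$. By Proposition~\ref{prop:cells},
\[
|N_r(\Sigma)|\le2^{n+1}\,\bigl|\{x\in B:\lambda_q(D^2u)\le C(n,k)LR^{-2}r\}\bigr| .
\]
By Lemma~\ref{lem:rare} with $m=q$, the right side is $o(r)$ and is at most
\[
C(n,k)\,LR^{-2}r\cdot L^{k-1}R^{n-k+1}=C(n,k)\,L^kR^{n-k-1}r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Countably many balls $B_R(x_0)$ with $B_{2R}(x_0)\Subset\Omega$ cover $\Omega$, and the convex function $u$ is Lipschitz on each $B_{2R}(x_0)$. So Theorem~\ref{thm:minkowski} and \eqref{eq:packing} give $\cH^{n-1}(\Sing(u))=0$.

Now let $u$ be $C^2$ near $x$, and let $\ell$ support $u$ at $x$. If $u(y)=\ell(y)$, then $u$ is affine on the segment $[x,y]$, so $\ip{D^2u(x)(y-x)}{y-x}=0$. As $D^2u(x)\ge0$, this shows that $\{u=\ell\}\subset x+\ker D^2u(x)$. By \eqref{eq:pointwise}, $D^2u(x)$ has rank at least $k$. The contact set therefore has dimension at most $n-k$ and contains no $q$-disk. By Theorem~\ref{thm:wide}, $u$ is smooth near $x$.
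\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Let $B:=B_{2R}(x_0)\Subset\Omega$. A point $x\in\cF_m(u)\cap B_R(x_0)$ lies in a convex contact set that contains an $m$-disk. Shrinking the disk toward $x$ keeps it in the contact set and eventually places it in $B$. Hence
\[
\cF_m(u)\cap B_R(x_0)\subset\bigcup_{j\ge1}E_j,
\qquad E_j:=E_{m,1/j}(B)\cap B_R(x_0).
\]
For each $j$, Proposition~\ref{prop:cells} and Lemma~\ref{lem:rare} give $|N_r(E_j)|=o(r^s)$ with $s=m-q+1$. Since $n-s=2n-m-k$, the theorem follows from \eqref{eq:packing} and countable subadditivity.
\end{proof}

\section{Consequences and sharpness}\label{sec:consequences}

We recall two known consequences. Both are deduced as in \cite{Mooney2015}.

\begin{corollary}[{\cite[Corollary~1.2]{Hu2026}}]
Every convex viscosity solution of \eqref{eq:main} belongs to $W^{2,1}_{\mathrm{loc}}(\Omega)$.
\end{corollary}

\begin{proof}
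The entries of the distributional Hessian are measures dominated by the nonnegative measure $\Delta u$. If $u$ is $L$-Lipschitz on $B_{2r}(x)\Subset\Omega$, testing with a cutoff function gives $\Delta u(B_r(x))\le C(n)Lr^{n-1}$. Thus $\Delta u$ gives no mass to the $\cH^{n-1}$-null set $\Sing(u)$. Outside that set $u$ is smooth, so the distributional Hessian is absolutely continuous.
\end{proof}

Lyu \cite{Lyu2026} has since proved $W^{2,1}_{\mathrm{loc}}$ regularity by a different method for all continuous $k$-convex solutions whose right-hand side lies between positive constants.

\begin{corollary}[Dimension of a contact set]
If $u$ is convex and satisfies \eqref{eq:sub}, then every contact set has dimension less than $n-k/2$.
\end{corollary}

\begin{proof}
Let $m$ be the dimension. If $m<q$, then $m\le n-k$. Otherwise $\cH^m(\cF_m(u))>0$, and Theorem~\ref{thm:strata} forces $m<2n-m-k$.
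\end{proof}

For $k=n$ this is Caffarelli's bound \cite{Caffarelli1993}. For $k=2$ it is Mooney's strict $2$-convexity theorem \cite{Mooney2021}, and together with Theorem~\ref{thm:wide} it gives $\Sing(u)=\varnothing$.

For $3\le k\le n$, the examples of \cite[Section~4]{Mooney2015} and their cylindrical extensions in \cite[Section~9]{Hu2026} have singular sets of Hausdorff dimension arbitrarily close to $n-1$. By \eqref{eq:packing}, there is consequently no $\delta(n,k)>0$ for which the rate $o(r)$ in Theorem~\ref{thm:minkowski} can be improved to $O(r^{1+\delta})$.

\begin{thebibliography}{Moo25}

\bibitem[Aur87]{Aurenhammer1987}
F.~Aurenhammer, \emph{Power diagrams: properties, algorithms and applications}, SIAM J. Comput. \textbf{16} (1987), 78--96.

\bibitem[Caf93]{Caffarelli1993}
L.~A. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations \textbf{18} (1993), 1213--1217.

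\bibitem[CC95]{CC1995}
L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol.~43, American Mathematical Society, Providence, RI, 1995.

\bibitem[CNS85]{CNS1985}
L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem[CW01]{CW2001}
K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem[EG15]{EG2015}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, revised ed., CRC Press, Boca Raton, FL, 2015.

\bibitem[Hu26]{Hu2026}
X.~Hu, \emph{Sharp Hausdorff bounds for the interior singular set of convex $k$-Hessian solutions}, arXiv:2607.28988 (2026).

\bibitem[Lyu26]{Lyu2026}
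Y.~Lyu, \emph{Interior $W^{2,p}$ regularity for the $k$-Hessian equation}, arXiv:2611.25242 (2026).

\bibitem[Moo15]{Mooney2015}
C.~Mooney, \emph{Partial regularity for singular solutions to the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{68} (2015), 1066--1084.

\bibitem[Moo21]{Mooney2021}
C.~Mooney, \emph{Strict $2$-convexity of convex solutions to the quadratic Hessian equation}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2473--2477.

\bibitem[Moo25]{Mooney2025}
C.~Mooney, \emph{Remarks on the quadratic Hessian equation}, arXiv:2505.14586 (2025).

\bibitem[Tru97]{Trudinger1997}
N.~S. Trudinger, \emph{Weak solutions of Hessian equations}, Comm. Partial Differential Equations \textbf{22} (1997), 1251--1261.

\bibitem[TW08]{TW2008}
N.~S. Trudinger and X.-J. Wang, \emph{The Monge--Amp\`ere equation and its geometric applications}, Handbook of Geometric Analysis, vol.~I, International Press, 2008, pp.~467--524.

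\bibitem[Urb90]{Urbas1990}
J.~Urbas, \emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations}, Indiana Univ. Math. J. \textbf{39} (1990), 355--382.

\end{thebibliography}

\end{document}
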